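\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\unit}[1]{\langle #1\rangle}
\newcommand{\Rexp}{\RR_{\exp}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\R}{R}

\title{Asymptotic Tensor Restriction and\\ Tarski's Exponential Function Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asymptotic restriction compares two tensors by asking whether large powers of one can be turned into large powers of the other by linear maps on the legs. It describes the complexity of matrix multiplication and the rates of stochastic entanglement transformations. No algorithm for deciding it is known.

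We prove that, over any field, such an algorithm would decide the first-order theory of the real exponential field, and so would solve Tarski's exponential function problem. This holds for tensors with coefficients $0$ and $1$, with the order as part of the input, and a procedure that only lists the valid asymptotic restrictions would already suffice. On an explicit class of tensors, which we call nested, the two problems are Turing equivalent. We also show that asymptotic restriction is $\forall\RR$-hard, and that in order three it decides the signs of homogeneous polynomials in logarithms of integers. We do not prove undecidability: on nested tensors the problem is decidable if Schanuel's conjecture holds.

The proof has two parts. The first determines the asymptotic spectrum of nested tensors, which is the order polytope of a poset. The second recovers the exponential function from the tangent cone of this spectrum at a vertex.
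\end{abstract}

\tableofcontents

\section{Introduction}

A tensor $S$ is a restriction of a tens$T$, written $S\le T$, if $S$ is obtained from $T$ by applying a linear map to each leg. It is an \emph{asymptotic restriction} of $T$, written $S\lesssim T$, if this holds for the $N$th Kronecker powers, with the help of a subexponential number of copies. Strassen introduced this preorder to study matrix multiplication \cite{Str88}. The statement $\omega=2$, for instance, says that the $2\times2$ matrix multiplication tensor is an asymptotic restriction of the unit tensor of rank four. In quantum information the legs are parties, their number is arbitrary, and $S\lesssim T$ says that the state $T$ converts into the state $S$ at rate one under stochastic local operations and classical communication.

The \emph{asymptotic restriction problem} is to decide, given $S$ and $T$, whether $S\lesssim T$ (see \cite{CVZ23}). The definition involves infinitely many powers, so the first question is whether this can be done at all.

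\begin{problem}\label{prob}
Is there an algorithm that decides asymptotic restriction between tensors with integer coefficients?
\end{problem}

In this paper we locate Problem~\ref{prob} relative to a classical problem in logic. We show that it is at least as hard as deciding the theory of the real numbers with exponentiation, and exactly as hard on an explicit class of tensors. We first describe the two sides of this comparison.

\subsubsection*{Asymptotic spectra and algorithms}
Strassen's duality theorem \cite{Str88} says that $S\lesssim T$ if and only if $F(S)\le F(T)$ for all $F$ in a compact family of tensor parameters, the asymptotic spectrum. The spectrum of all tensors is unknown, and determining it would determine $\omega$. One might hope that this is the only obstacle, so that an explicit spectrum would come with an explicit decision procedure. Our results show that there is a second obstacle, which comes from transcendental number theory. All tensors that we use lie in a family whose spectrum we compute completely.

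\subsubsection*{The real exponential field}
Tarski proved that the first-order theory of the ordered field $\RR$ is decidable, and asked whether the same is true of $\Rexp=(\RR,+,\cdot,<,\exp)$ \cite{Tar51}. This question is open. Macintyre and Wilkie \cite{MW96} proved that $\Th(\Rexp)$ is decidable if Schanuel's conjecture holds. They also proved that its decidability is equivalent to a statement called the weak Schanuel conjecture, which is an effective lower bound on the nonzero values of exponential polynomials at nonsingular solutions of exponential equations.

\subsubsection*{Previous work on deciding tensor restrictions}
Ordinary restriction asks whether a system of polynomial equations has a solution, so it is decidable over the complex numbers. Its special case, tensor rank, is NP-hard \cite{Has90}, and is as hard as solving polynomial equations over the base field \cite{SS18,Shi16}.

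Much less is known asymptotically. Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite{CHNVZ25} proved that for a fixed $T$, the tensors $S\lesssim T$ of a fixed format form a Zariski-closed set. The equations of this set are not explicit, and they note that it is not known whether asymptotic rank is computable.

Explicit points of the spectrum include the support functionals on oblique tensors \cite{Str91} and the quantum functionals \cite{CVZ23}. Do\u{g}an, Sakabe and Walter \cite{DSW26} gave an algorithm that approximates a quantum functional. Vrana and Zuiddam \cite{VZ26} proved that the laminar upper quantum functionals are spectral points on complex tensors of every order. They also showed that asymptotic restriction between polynomials in a single complex tensor amounts to a polynomial inequality on an interval. We are not aware of earlier work that connects Problem~\ref{prob} to $\Rexp$.

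\subsubsection*{New results}
In this paper:
\begin{itemize}
\item We prove that an algorithm for asymptotic restriction would decide $\Th(\Rexp)$, and that the two problems are Turing equivalent on nested tensors.
\item We prove that asymptotic restriction is $\forall\RR$-hard, and that already in order three it contains the sign problem for homogeneous polynomials in logarithms.
\item As the main tool, we determine the asymptotic spectrum of nested tensors over every field.
\end{itemize}
These results do not give a yes or no answer to Problem~\ref{prob}. They show that a proof of ``yes'' has to prove the weak Schanuel conjecture, and that a proof of ``no'' within nested tensors would refute Schanuel's conjecture.

\subsection{Asymptotic restriction and real exponentiation}

Fix any field $\FF$. The inputs below are pairs of tensors of the same order with coefficients in $\{0,1\}$. The order is part of the input unless we say otherwise.

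\begin{theorem}\label{th:main}
The theory $\Th(\Rexp)$ is Turing reducible to asymptotic restriction. Moreover, if the set of pairs $(S,T)$ with $S\lesssim T$ is recursively enumerable, then $\Th(\Rexp)$ is decidable.
\end{theorem}

The second statement concerns proof systems. Any sound system of mechanically checkable certificates that covers all valid asymptotic restrictions would solve Tarski's problem.

The tensors in our reduction are \emph{nested}: they are built by Kronecker products and by direct sums on subsets of the legs, where the subsets are prescribed by a poset (Definition~\ref{def:nested}). For these the reduction can be reversed.

\begin{theorem}\label{th:equiv}
Asymptotic restriction between nested tensors, given by their formulas, is Turing equivalent to $\Th(\Rexp)$. In particular, it is decidable if and only if the weak Schanuel conjecture holds.
\end{theorem}

\subsection{Complexity and order three}

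Recall that $\exists\RR$ is the class of problems that reduce in polynomial time to the existential theory of the reals, and that $\forall\RR\supseteq\mathrm{coNP}$ consists of their complements.

\begin{theorem}\label{th:forall}
Asymptotic restriction is $\forall\RR$-hard, when tensors are given by the lists of their nonzero coefficients.
\end{theorem}

Theorem~\ref{th:main} needs tensors of unbounded order. In order three we obtain a weaker statement of the same kind.

\begin{theorem}\label{th:three}
Given a homogeneous polynomial $H\in\ZZ[x_1,\dots,x_n]$ and positive integers $m_1,\dots,m_n$, one can compute order-three tensors $S$ and $T$ such that
\[
S\lesssim T\quad\Longleftrightarrow\quad H(\ln m_1,\dots,\ln m_n)\ge0 .
\]
\end{theorem}

Applying this to $H$ and $-H$ tests whether $H(\ln m_1,\dots,\ln m_n)=0$. We know of no unconditional algorithm for this test, even when $H$ is quadratic.

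\subsection{Tensor preliminaries}

\subsubsection*{Direct sums and unit tensors on subsets of the legs}
We write $\boxtimes$ for the Kronecker product and $\oplus$ for the direct sum. Let $L$ be a set of at least two legs. A tensor \emph{lives on} $L$ if all its other legs are one-dimensional. If $S$ and $T$ live on $L$, then $S\oplus_LT$ is their direct sum on the legs in $L$, with the other legs kept one-dimensional. We have $S,T\le S\oplus_LT\le S\oplus T$. For the second inequality, apply the all-ones functional to the legs outside $L$.

Let $\unit1$ be the tensor of format $1\times\dots\times1$ with coefficient $1$, and let $\unit m_L$ be the $\oplus_L$-sum of $m$ copies of $\unit1$. When $L$ is the set of all legs, this is the unit tensor $\unit m$. We have $\unit m_L\boxtimes\unit{m'}_L\cong\unit{mm'}_L$, and $\unit m_L\le\unit{m'}_{L'}$ whenever $m\le m'$ and $L\subseteq L'$.

\subsubsection*{Asymptotic restriction and spectral points}
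We write $S\lesssim T$ if $S^{\boxtimes N}\le\unit{r_N}\boxtimes T^{\boxtimes N}$ for a sequence $r_N=2^{o(N)}$. If $\unit2\le T$, this is equivalent to the other common definition $S^{\boxtimes N}\le T^{\boxtimes(N+o(N))}$. All pairs produced by our reductions satisfy $\unit2\le T$.

A \emph{spectral point} is a map $F$ from tensors of a given order to $\RR_{\ge0}$ that is monotone under restriction, additive under $\oplus$, multiplicative under $\boxtimes$, and satisfies $F(\unit1)=1$.

\begin{theorem}[Strassen \cite{Str88}; see \cite{CVZ23,WZ26} for arbitrary order]\label{th:duality}
$S\lesssim T$ if and only if $F(S)\le F(T)$ for every spectral point $F$.
\end{theorem}

\section{The asymptotic spectrum of nested tensors}\label{sec:spectrum}

In this section we reduce asymptotic restriction between nested tensors to an inequality between explicit functions on a polytope. We decompose powers into products of unit tensors (Section~\ref{sec:types}), and then compare such products by counting dimensions (Section~\ref{sec:cover}). This combination of a type decomposition and a covering argument goes back to Strassen \cite{Str88}, and is developed in general form in \cite{WZ26,VZ26}. In our setting both steps are elementary and work over every field, so we give direct proofs.

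\subsection{Nested tensors and the order polytope}

Let $\Pi$ be a finite poset with greatest element $\top$. We consider tensors whose legs are the elements of $\Pi$ and one further leg $o$. For $a\in\Pi$ let
\[
L_a=\{o\}\cup\{b\in\Pi:b\le a\}.
\]
We abbreviate $\oplus_{L_a}$ to $\oplus_a$ and $\unit m_{L_a}$ to $\unit m_a$. Note that $\oplus_\top$ is the ordinary direct sum.

\begin{definition}\label{def:nested}
The \emph{formulas of level} $a$ are defined recursively. They are $\unit1$, the formulas of any level $b<a$, and the expressions $S\boxtimes T$ and $S\oplus_aT$ with $S,T$ of level $a$. A formula of level $a$ defines a tensor with coefficients in $\{0,1\}$ that lives on $L_a$. A \emph{nested tensor} over $\Pi$ is a tensor defined by a formula of level $\top$.
\end{definition}

Let $O(\Pi)$ be the set of order-preserving maps $w:\Pi\to[0,1]$ with $w(\top)=1$. This is the order polytope \cite{Sta86} of $\Pi\setminus\{\top\}$. For $w\in O(\Pi)$ we define a number $\varphi_w(T)$ for every formula $T$ by
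\begin{gather*}
\varphi_w(\unit1)=1,\qquad \varphi_w(S\boxtimes T)=\varphi_w(S)\varphi_w(T),\\
\varphi_w(S\oplus_aT)=\bigl(\varphi_w(S)^{1/w(a)}+\varphi_w(T)^{1/w(a)}\bigr)^{w(a)} .
\end{gather*}
If $w(a)=0$, we read the last expression as $1$. In that case every formula of level $a$ has value $1$.

\begin{theorem}\label{th:spectrum}
Let $S$ and $T$ be nested tensors over $\Pi$. Then $S\lesssim T$ if and only if $\varphi_w(S)\le\varphi_w(T)$ for all $w\in O(\Pi)$.
\end{theorem}

We will deduce this from the next two lemmas. A \emph{monomial} is a Kronecker product $M$ of tensors $\unit{m_a}_a$, one for each $a\in\Pi$. It has $\varphi_w(M)=\prod_am_a^{w(a)}$, and products of monomials are monomials.

\subsection{Decomposing powers into monomials}\label{sec:types}

\begin{lemma}\label{lem:types}
For every formula $T$ there is a constant $C$ with the following property. For every $N\ge0$ there is a list $\mathcal M_N(T)$ of at most $(N+2)^C$ monomials such that
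\begin{enumerate}[\upshape(i)]
\item every $M\in\mathcal M_N(T)$ satisfies $M\le T^{\boxtimes N}$, and $T^{\boxtimes N}\le\bigoplus_{M\in\mathcal M_N(T)}M$;
\item for every $w\in O(\Pi)$,
\[
(N+2)^{-C}\varphi_w(T)^N\le\max_{M\in\mathcal M_N(T)}\varphi_w(M)\le\varphi_w(T)^N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the formula. For $T=\unit1$ take the single monomial $\unit1$. For $T=T_1\boxtimes T_2$ take all products $M_1\boxtimes M_2$ with $M_i\in\mathcal M_N(T_i)$.

Let $T=T_1\oplus_aT_2$. On tensors that live on $L_a$, the Kronecker product distributes over $\oplus_a$. Hence $T^{\boxtimes N}$ is isomorphic to the $\oplus_a$-sum of
\[
B_j=\bigl\langle\tbinom Nj\bigr\rangle_a\boxtimes T_1^{\boxtimes j}\boxtimes T_2^{\boxtimes(N-j)},\qquad 0\le j\le N .
\]
So $B_j\le T^{\boxtimes N}\le\bigoplus_jB_j$. Let $\mathcal M_N(T)$ consist of the monomials $\langle\binom Nj\rangle_a\boxtimes M_1\boxtimes M_2$ with $0\le j\le N$, $M_1\in\mathcal M_j(T_1)$ and $M_2\in\mathcal M_{N-j}(T_2)$. Then (i) follows from the induction hypothesis.

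For (ii), put $q=w(a)$ and $f_i=\varphi_w(T_i)$. By induction, the maximum in (ii) is at most
\[
\mu=\max_j\tbinom Nj^qf_1^jf_2^{N-j},
\]
and at least $\mu$ divided by a fixed power of $N+2$. If $q=0$, then $\mu=1=\varphi_w(T)^N$. If $q>0$, then $\mu^{1/q}$ is the largest of the $N+1$ terms in the binomial expansion of $(f_1^{1/q}+f_2^{1/q})^N$. Since $q\le1$, this gives $\varphi_w(T)^N/(N+1)\le\mu\le\varphi_w(T)^N$.
\end{proof}

\subsection{Covering a monomial by monomials}\label{sec:cover}

\begin{lemma}\label{lem:cover}
Let $M,M_1,\dots,M_r$ be monomials with $M\le M_1\oplus\dots\oplus M_r$. Then $\varphi_w(M)\le\sum_s\varphi_w(M_s)$ for every $w\in O(\Pi)$.
\end{lemma}

\begin{proof}
List the elements of $\Pi$ as $\ell_1,\dots,\ell_d$ with $1=w(\ell_1)\ge\dots\ge w(\ell_d)$. Put $\theta_j=w(\ell_j)-w(\ell_{j+1})$ for $j<d$ and $\theta_d=w(\ell_d)$. The $\theta_j$ are nonnegative and sum to one. For $a\in\Pi$ let $j(a)$ be the least $j$ with $\ell_j\le a$. Because $w$ preserves order, $w(\ell_{j(a)})=w(a)$, and so $\sum_{j\ge j(a)}\theta_j=w(a)$.

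Let $\R_j$ be the rank of the flattening that separates $\ell_1,\dots,\ell_j$ from the other legs. Every $L_a$ contains $o$. Hence $\R_j(\unit m_a)$ equals $m$ if $j\ge j(a)$, and $1$ otherwise. It follows that every monomial $M'$ satisfies
\[
\varphi_w(M')=\prod_{j=1}^d\R_j(M')^{\theta_j}.
\]
A weighted geometric mean is at least its smallest term. So for every $s$ there is an index $j_s$ with
\begin{equation}\label{eq:ratio}
\frac{\R_{j_s}(M_s)}{\R_{j_s}(M)}\le\frac{\varphi_w(M_s)}{\varphi_w(M)} .
\end{equation}

Restrict each factor $\unit{m_a}_a$ of $M$ to $\unit{m_a}_{\{o,\ell_{j(a)}\}}$, and call the result $M^\circ\in V_1\otimes\dots\otimes V_d\otimes V_o$. Then $\dim(V_1\otimes\dots\otimes V_j)=\R_j(M)$ for every $j$. Moreover, the slices of $M^\circ$ along the leg $o$ span all of $V_1\otimes\dots\otimes V_d$.

Since $M^\circ\le\bigoplus_sM_s$, we can write $M^\circ=\sum_sT_s$ with $T_s\le M_s$. The slices of $T_s$ along $o$ lie in
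\[
U_s\otimes V_{j_s+1}\otimes\dots\otimes V_d
\]
for a subspace $U_s\subseteq V_1\otimes\dots\otimes V_{j_s}$ of dimension at most $\R_{j_s}(M_s)$. These $r$ spaces together span $V_1\otimes\dots\otimes V_d$. Comparing dimensions gives
\[
1\le\sum_s\frac{\R_{j_s}(M_s)}{\R_{j_s}(M)},
\]
and \eqref{eq:ratio} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
Suppose that $S^{\boxtimes N}\le\unit{r_N}\boxtimes T^{\boxtimes N}$ with $r_N=2^{o(N)}$, and let $w\in O(\Pi)$. By Lemma~\ref{lem:types}(i), every $M\in\mathcal M_N(S)$ is a restriction of the direct sum of the monomials $\unit{r_N}\boxtimes M'$ with $M'\in\mathcal M_N(T)$. Lemma~\ref{lem:cover} and Lemma~\ref{lem:types}(ii) give
\[
\varphi_w(S)^N\le(N+2)^{O(1)}\,r_N\,\varphi_w(T)^N .
\]
Hence $\varphi_w(S)\le\varphi_w(T)$.

For the converse, let $F$ be a spectral point. For each $a\in\Pi$ the function $m\mapsto F(\unit m_a)$ is nondecreasing and completely multiplicative, so it equals $m^{w(a)}$ for some $w(a)\ge0$. If $a\le b$, then $\unit m_a\le\unit m_b$. Also $\unit m_\top=\unit m$. Thus $w\in O(\Pi)$, and $F$ agrees with $\varphi_w$ on monomials. By Lemma~\ref{lem:types}, for every formula $T'$ the numbers $F(T')^N$ and $\varphi_w(T')^N$ agree up to a factor polynomial in $N$. So $F(T')=\varphi_w(T')$. Now apply Theorem~\ref{th:duality}.
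\end{proof}

\section{From the spectrum to the exponential function}\label{sec:exp}

In this section we express the nonnegativity of an exponential polynomial on a cube as an asymptotic restriction. By an \emph{exponential polynomial} we mean an element of $\QQ[x_1,\dots,x_n,e^{x_1},\dots,e^{x_n}]$.

\begin{theorem}\label{th:pos}
Given an exponential polynomial $h$ and a closed cube $Q\subseteq\RR^n$ with rational vertices, one can compute nested tensors $S$ and $T$ such that $S\lesssim T$ if and only if $h\ge0$ on $Q$.
\end{theorem}

There is a difficulty here. A polynomial in tensors is evaluated on numbers such as $2^{w(a)}$, and never on the exponent $w(a)$ itself, so we have no direct access to a pair $(x,e^x)$. We get around this near the point where the exponents vanish, since there $2^{w(a)}-1$ is proportional to $w(a)$ to first order. This only gives approximations. They suffice because the failure of $h\ge0$ is an open condition.

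\subsection{Polynomial inequalities on a surface}

Let $\Pi_k$ be the poset that consists of $\top$ and $k$ mutually incomparable chains $v_i<u_i$ below it. Consider the nested tensors
\[
X_i=\unit2_{v_i},\qquad Y_i=\unit2_{u_i},\qquad Z_i=\unit1\oplus_{u_i}X_i .
\]

\begin{example}
On the legs $(o,u_i,v_i)$, the tensor $Z_i$ is
\[
e_1\otimes e_1\otimes e_1+e_2\otimes e_2\otimes e_2+e_3\otimes e_2\otimes e_3 .
\]
If $w(v_i)=p$ and $w(u_i)=q>0$, then $\varphi_w(Z_i)=(1+2^{p/q})^q$.
\end{example}

As $w$ runs over $O(\Pi_k)$, the $k$ triples $(\varphi_w(X_i),\varphi_w(Y_i),\varphi_w(Z_i))$ run independently over the compact surface
\[
\Gamma=\{(1,1,1)\}\cup\bigl\{\bigl(2^p,\,2^q,\,(1+2^{p/q})^q\bigr):0\le p\le q\le1,\ q>0\bigr\}.
\]

A \emph{strict system} is a finite list of inequalities $P_j>0$, where the $P_j$ are polynomials with rational coefficients. Its variables are of three kinds: free real variables, auxiliary real variables that each range over a given compact rational interval, and the coordinates of auxiliary points of $\Gamma$. The system is \emph{solvable} at given values of the free variables if some choice of the auxiliary variables and points satisfies all inequalities.

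\begin{lemma}\label{lem:merge}
Given a strict system without free variables, one can compute nested tensors $S$ and $T$, with $\unit2\le T$, such that $S\lesssim T$ if and only if the system is not solvable.
\end{lemma}

\begin{proof}
Compute an integer $B\ge1$ that bounds all $P_j$ from above. Introduce auxiliary variables $\delta\in[0,1]$ and $s_j\in[0,B]$, and put
\[
P=\sum_j(P_j-\delta-s_j)^2-\delta^2 .
\]
If $P<0$, then $|P_j-\delta-s_j|<\delta$, and so $P_j>s_j\ge0$ for all $j$. Conversely, if all $P_j>0$, then the choice $\delta=\min\{1,\min_jP_j\}$ and $s_j=P_j-\delta$ gives $P<0$. So the system is not solvable if and only if $P\ge0$ everywhere.

The first coordinate of a point of $\Gamma$ takes all values in $[1,2]$. We may therefore replace every auxiliary real variable by an affine function of the first coordinate of a new point of $\Gamma$. Then $P$ is a polynomial on $\Gamma^k$ for some $k$. After clearing denominators, write $P=P^+-P^-$, where $P^+$ and $P^-$ have nonnegative integer coefficients and constant terms at least $2$.

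Let $T$ and $S$ be the nested tensors obtained by evaluating $P^+$ and $P^-$ at the tensors $X_i,Y_i,Z_i$, using $\oplus$ and $\boxtimes$. Each $\varphi_w$ is additive under $\oplus$ and multiplicative under $\boxtimes$. By Theorem~\ref{th:spectrum}, $S\lesssim T$ if and only if $P\ge0$ on $\Gamma^k$.
\end{proof}

\subsection{Enclosing the exponential function}

Let $J$ be a bounded open interval with rational endpoints. We say that $f:J\to\RR$ is \emph{enclosed} if there are two strict systems, with free variables $x$ and $y$, such that for all $(x,y)\in J\times\RR$ the first is solvable exactly when $y<f(x)$ and the second exactly when $y>f(x)$.

Such conditions may then be used inside other strict systems, with new auxiliary variables for each use. We may also substitute polynomials for $x$ and $y$, provided that the value of $x$ lies in $J$.

\begin{lemma}\label{lem:sigma}
The function $\sigma(x)=\log_2(1+2^x)$ is enclosed on $(0,1)$.
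\end{lemma}

\begin{proof}
Let $(\xi,\eta,\zeta)\in\Gamma$ and $\delta=\eta-1$. If $\delta>0$, then $\rho=p/q$ lies in $[0,1]$, and
\[
\xi=(1+\delta)^\rho,\qquad\zeta=(1+\delta)^{\sigma(\rho)} .
\]
Every pair $(\delta,\rho)\in(0,1]\times[0,1]$ occurs in this way. For $s\in[0,2]$, Taylor's theorem gives $|(1+\delta)^s-1-s\delta|\le\delta^2$. As $1\le\sigma(\rho)<2$, we obtain
\begin{equation}\label{eq:taylor}
|\xi-1-\rho\delta|\le\delta^2,\qquad|\zeta-1-\sigma(\rho)\delta|\le\delta^2 .
\end{equation}

Both systems use one auxiliary point of $\Gamma$, and contain the inequalities
\begin{equation}\label{eq:common}
\delta>0,\qquad-2\delta^2<\xi-1-x\delta<2\delta^2 .
\end{equation}
The first also contains $y\delta<\zeta-1-4\delta^2$, and the second also contains $y\delta>\zeta-1+4\delta^2$.

From \eqref{eq:taylor} and \eqref{eq:common} we get $|\rho-x|<3\delta$. Since $\sigma$ is $1$-Lipschitz,
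\[
\Bigl|\sigma(x)-\frac{\zeta-1}\delta\Bigr|<4\delta .
\]
So solvability of the first system implies $y<\sigma(x)$, and solvability of the second implies $y>\sigma(x)$. Conversely, take $\rho=x$ and let $\delta$ tend to zero. Then \eqref{eq:common} holds and $(\zeta-1)/\delta$ tends to $\sigma(x)$. So the appropriate system is solvable whenever $y\ne\sigma(x)$.
\end{proof}

\begin{lemma}\label{lem:derivative}
If $f$ is bounded, convex, differentiable and enclosed on $J$, then $f'$ is enclosed on $J$.
\end{lemma}

\begin{proof}
The slopes of secants to the left of $x$ are at most $f'(x)$, and converge to it. Hence $y<f'(x)$ if and only if there are $x'\in J$ and $a,b$ with
\[
x'<x,\qquad a<f(x),\qquad b>f(x'),\qquad y(x-x')<a-b .
\]
Similarly, $y>f'(x)$ if and only if there are $x'\in J$ and $a,b$ with
\[
x'>x,\qquad a<f(x),\qquad b>f(x'),\qquad y(x'-x)>b-a .
\]
In both cases $a$ and $b$ may be confined to $[-B,B]$, for any integer $B>\sup|f|$.
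\end{proof}

\begin{lemma}\label{lem:exp}
For every integer $m\ge1$, the function $e^x$ is enclosed on $(-m/4,m/4)$, and the two systems can be computed from $m$.
\end{lemma}

\begin{proof}
We proceed in three steps. Each equivalence below follows from monotonicity and continuity.

First we enclose $\tau(x)=2^x$ on $(0,1)$. The function $\sigma$ is convex, so $\sigma'=\tau/(1+\tau)$ is enclosed by Lemmas~\ref{lem:sigma} and~\ref{lem:derivative}. We have $y<\tau(x)$ if and only if some $a\in[0,1]$ satisfies $a<\sigma'(x)$ and $y(1-a)<a$. We have $y>\tau(x)$ if and only if some $a\in[0,1]$ satisfies $a>\sigma'(x)$ and $y(1-a)>a$.

Second, we enclose $e^z$ on $(0,1/2)$. By Lemma~\ref{lem:derivative}, $\tau'$ is enclosed too, and $\ln2=\tau'(\frac12)/\tau(\frac12)$. For $x,z>0$, and with $a,b$ ranging over $[0,2]$,
\begin{align*}
x\ln2<z&\iff\exists a,b:\ 0<a<\tau(\tfrac12),\ \ b>\tau'(\tfrac12),\ \ xb<za,\\
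x\ln2>z&\iff\exists a,b:\ a>\tau(\tfrac12),\ \ 0<b<\tau'(\tfrac12),\ \ xb>za .
\end{align*}
Now $e^z=\tau(z/\ln2)$, and $z/\ln2$ lies in $(0,1)$. So $y<e^z$ if and only if some $x\in(0,1)$ satisfies $y<\tau(x)$ and $x\ln2<z$. The condition $y>e^z$ is obtained by reversing both inequalities.

Third, let $|x|<m/4$ and put $z=x/m+1/4\in(0,1/2)$. Then $e^x=(e^z/e^{1/4})^m$. With $a,b$ again ranging over $[0,2]$,
\begin{align*}
y<e^x&\iff\exists a,b:\ 0<a<e^z,\ \ b>e^{1/4},\ \ yb^m<a^m,\\
y>e^x&\iff\exists a,b:\ a>e^z,\ \ 0<b<e^{1/4},\ \ yb^m>a^m .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pos}]
Write $h(x)=H(x,e^{x_1},\dots,e^{x_n})$ for a polynomial $H$. Choose integers $m$ and $B$ with $Q\subseteq(-m/4,m/4)^n$ and $B>e^{m/4}$. Compute an integer $K$ such that
\[
|H(x,a)-H(x,b)|\le K\sum_i|a_i-b_i|\qquad\text{for }x\in Q,\ a,b\in[0,B]^n .
\]
Then $h$ is negative somewhere on $Q$ if and only if there are $x\in Q$ and $a,b\in[0,B]^n$ with
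\[
a_i<e^{x_i}<b_i\quad(1\le i\le n),\qquad H(x,a)+K\sum_i(b_i-a_i)<0 .
\]
Indeed, the left side of the last inequality is at least $h(x)$, and tends to $h(x)$ as the intervals $(a_i,b_i)$ shrink. By Lemma~\ref{lem:exp}, these conditions can be written as a strict system without free variables. Now apply Lemma~\ref{lem:merge}.
\end{proof}

\section{Equivalence with Tarski's problem}\label{sec:tarski}

In this section we prove Theorems~\ref{th:main} and~\ref{th:equiv}. It remains to pass from nonnegativity on cubes to the full theory of $\Rexp$. We use two published results.

\begin{theorem}[Macintyre and Wilkie \cite{MW96}]\label{th:MW}
There is a recursive set of sentences true in $\Rexp$ that, together with the existential sentences true in $\Rexp$, axiomatizes $\Th(\Rexp)$.
\end{theorem}

A zero $\alpha$ of $f=(f_1,\dots,f_n):\RR^n\to\RR^n$ is \emph{nonsingular} if the Jacobian matrix $f'(\alpha)$ is invertible.

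\begin{theorem}[Wilkie {\cite[Theorem~5.1]{Wil96}}; see also \cite{MW96}]\label{th:desing}
If an exponential polynomial $g$ in $n$ variables has a real zero, then there are exponential polynomials $f_1,\dots,f_n$ and a nonsingular zero $\alpha$ of $(f_1,\dots,f_n)$ with $g(\alpha)=0$.
\end{theorem}

Macintyre and Wilkie locate nonsingular zeros by Newton approximation, and use Schanuel's conjecture to certify that $g(\alpha)=0$. We follow their scheme, and replace that last step by a nonnegativity test.

\begin{lemma}\label{lem:enumerate}
There is an algorithm that, given an enumeration of the pairs $(h,Q)$ as in Theorem~\ref{th:pos} with $h\ge0$ on $Q$, enumerates the existential sentences true in $\Rexp$.
\end{lemma}

\begin{proof}
Every existential sentence is effectively equivalent to one of the form $\exists x\,g(x)=0$, with $g$ an exponential polynomial. To see this, name nested exponentials by new variables, rewrite inequalities as equations by adding variables, and combine equations by products and sums of squares.

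We use the maximum norm on $\RR^n$ and the corresponding operator norm. A \emph{certificate} consists of exponential polynomials $f=(f_1,\dots,f_n)$, a rational cube $Q=c+[-r,r]^n$ and a rational matrix $A$ such that
\[
\max_{x\in Q}\|I-Af'(x)\|<\tfrac12,\qquad\|Af(c)\|<\tfrac r2 .
\]
Both left sides can be computed to any precision, so the certificates can be enumerated. Every nonsingular zero $\alpha$ of $f$ lies in the cube of some certificate. For this, take $A$ close to $f'(\alpha)^{-1}$, then $r$ small, and then $c$ close to $\alpha$.

Given a certificate, $A$ is invertible, and $x\mapsto x-Af(x)$ maps $Q$ into itself with Lipschitz constant at most $\frac12$. So $f$ has exactly one zero $\alpha$ in $Q$, and $\|x-\alpha\|\le2\|Af(x)\|$ for all $x\in Q$. From $A$ and a Lipschitz constant for $g$ on $Q$, we can therefore compute an integer $K$ with
\[
(g(x)-g(\alpha))^2\le K\sum_if_i(x)^2\qquad\text{for all }x\in Q .
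\]
Put $h=K\sum_if_i^2-g^2$. If $g(\alpha)=0$, then $h\ge0$ on $Q$. If $g(\alpha)\ne0$, then $h(\alpha)<0$.

By Theorem~\ref{th:desing}, $g$ has a real zero if and only if $h\ge0$ on $Q$ for some certificate. The algorithm runs through all sentences and all certificates in parallel, and outputs a sentence once one of its pairs $(h,Q)$ appears in the given enumeration.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:equiv}]
Suppose that we have an oracle for asymptotic restriction, or only an enumeration of the valid instances. It is enough that it covers nested tensors. By Theorem~\ref{th:pos} we can enumerate the pairs $(h,Q)$ with $h\ge0$ on $Q$. By Lemma~\ref{lem:enumerate} we can enumerate the existential theory of $\Rexp$, and by Theorem~\ref{th:MW} all of $\Th(\Rexp)$. This theory is complete, so we decide a sentence by waiting for it or its negation to appear. This proves Theorem~\ref{th:main} and one direction of Theorem~\ref{th:equiv}.

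For the other direction, a formula for a nested tensor $T$ gives a definition of the function $w\mapsto\varphi_w(T)$ in $\Rexp$. By Theorem~\ref{th:spectrum}, the statement $S\lesssim T$ is then a sentence of $\Rexp$ that can be computed from the formulas for $S$ and $T$. The last assertion of Theorem~\ref{th:equiv} follows from the equivalence between the decidability of $\Th(\Rexp)$ and the weak Schanuel conjecture \cite{MW96}.
\end{proof}

\section{Complexity and order three}\label{sec:more}

In this section we derive the two remaining theorems from Theorem~\ref{th:spectrum}.

\subsection{Hardness for the universal theory of the reals}

We use two facts. First, it is $\exists\RR$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution in $[\frac12,2]^n$ \cite{AAM22}. Second, let $f$ be an integer polynomial of degree at most four that is positive on $[\frac12,2]^n$. Then its minimum there is at least $2^{-2^L}$, where $L$ is a fixed polynomial in $n$ and the bit length of $f$ \cite{JPT13}. The passage from equations to strict inequalities by repeated squaring is standard; see \cite{SS24}.

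\begin{proof}[Proof of Theorem~\ref{th:forall}]
Given a system of equations as above, let $f$ be the sum of the squares of the differences of their two sides. The system has a solution if and only if the strict system
\[
0<y_0<\tfrac12,\qquad0<y_{j+1}<y_j^2\quad(0\le j<L),\qquad f(x)<y_L
\]
is solvable with $x\in[\frac12,2]^n$ and $y_j\in[0,1]$. Indeed, these inequalities force $y_L<2^{-2^L}$.

Apply the construction in Lemma~\ref{lem:merge}. The polynomial $P$ has degree at most eight, and involves only the first coordinates of points of $\Gamma$. Its number of variables is polynomially bounded, and so are the absolute values of its coefficients after clearing denominators. A product of at most eight tensors $X_i$ has at most $2^8$ nonzero coefficients. So $S$ and $T$ have polynomially many legs and nonzero coefficients, and can be written down in polynomial time. Finally, $S\lesssim T$ if and only if the equations have no solution.
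\end{proof}

\subsection{Polynomials in logarithms}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Let $\Pi$ be the chain $v<\top$, so that nested tensors have order three. A point $w\in O(\Pi)$ is given by $t=w(v)\in[0,1]$, and $\varphi_w(\unit m_v)=m^t$.

Let $d$ be the degree of $H$, and put $\lambda=H(\ln m_1,\dots,\ln m_n)$. Since $H$ is homogeneous, the Taylor series of $H(m_1^t-1,\dots,m_n^t-1)$ at $t=0$ has no terms of degree below $d$, and its term of degree $d$ is $\lambda t^d$. By bounding the derivative of order $d+1$, we can compute an integer $K$ with
\[
\bigl|H(m_1^t-1,\dots,m_n^t-1)-\lambda t^d\bigr|\le K(t\ln2)^{d+1}\qquad\text{for }0\le t\le1 .
\]
Define
\[
D(t)=H(m_1^t-1,\dots,m_n^t-1)+K(2^t-1)^{d+1} .
\]
Since $2^t-1\ge t\ln2$, we have $D(t)\ge\lambda t^d$ on $[0,1]$. Also $D(t)=\lambda t^d+O(t^{d+1})$ as $t\to0$. So $D\ge0$ on $[0,1]$ if and only if $\lambda\ge0$.

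Expanding gives a finite sum $D(t)=\sum_mc_mm^t$ with integers $c_m$. Let
\[
T=\unit2\oplus\bigoplus_{c_m>0}\unit{c_m}\boxtimes\unit m_v,\qquad
S=\unit2\oplus\bigoplus_{c_m<0}\unit{-c_m}\boxtimes\unit m_v .
\]
Then $\varphi_w(T)-\varphi_w(S)=D(t)$, and Theorem~\ref{th:spectrum} gives the claim.
\end{proof}

\begin{remark}
Our reduction from $\Th(\Rexp)$ spends two legs on every auxiliary variable and every auxiliary point of $\Gamma$. We do not know whether Theorem~\ref{th:main} holds in some fixed order. We also do not know whether asymptotic restriction between arbitrary tensors is harder than $\Th(\Rexp)$.
\end{remark}

\end{document}
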